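\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\sP}{\mathscr P}
\newcommand{\dd}{\mathrm d}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sU}{\mathsf U}

\begin{document}

\title[Ergodicity by common noise alone]{Ergodicity of stochastic Fokker-Planck equations by common noise alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

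\begin{abstract}
We prove that a common noise can make a mean field system ergodic without any idiosyncratic noise, and without convexity or smallness of the interaction. For every smooth interaction on the torus of dimension $d\geq3$, we find a common noise of finite dimension and arbitrarily small amplitude for which exactly one invariant measure is carried by atomless laws. It attracts all atomless initial conditions, exponentially fast if they have a bounded density. The rate is uniform in the intensity $\sigma$ of the idiosyncratic noise, including $\sigma=0$, where the equation is a nonlinear transport equation and atoms have to be excluded. Uniform in time propagation of chaos follows for $\sigma=0$. The result is a case of a criterion that holds in every dimension and also applies to additive noise. Its main ingredient is an exponential loss of memory, in negative Sobolev norms, for compressible stochastic flows with adapted drift.
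\end{abstract}

\maketitle

\noindent\textbf{Mathematics Subject Classification (2020)}: 60H15, 37H15, 37A25, 35Q84

\noindent\textbf{Keywords}: McKean-Vlasov equations with common noise, stochastic flows, ergodicity, propagation of chaos

\tableofcontents

\section{Introduction}

We study the large time behaviour of the nonlinear stochastic Fokker-Planck equation
\begin{equation}\label{eq:spde}
\dd m_t=\Big(\frac12\sum_{i,j}\partial^2_{ij}(a_{ij}m_t)-\nabla\cdot\big(m_t\,b(\cdot,m_t)\big)\Big)\dd t-\sum_{k\le n}\nabla\cdot(m_t\xi_k)\,\dd W^k_t
\end{equation}
on the torus $\T^d$. Here $m_t$ is a probability measure, the $\xi_k$ are smooth vector fields, $a=\sigma^2I+\sum_{k\le n}\xi_k\xi_k^\top$, and the $W^k$ are independent Brownian motions, which form the \textit{common noise}. Their number $n$ may be finite or infinite. The equation governs the conditional law in the McKean-Vlasov equation
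\begin{equation}\label{eq:mkv}
\dd X_t=b(X_t,m_t)\dd t+\sigma\,\dd B_t+\sum_{k\le n}\xi_k(X_t)\dd W^k_t,\qquad m_t=\mathcal L(X_t\,|\,W),
\end{equation}
where $B$ is an independent Brownian motion, the \textit{idiosyncratic noise}. The common noise is called additive when the $\xi_k$ are constant.

\subsection{Deterministic Fokker-Planck equations}
Without common noise, \eqref{eq:spde} often has several stationary solutions when $\sigma$ is small \cite{Daw,HT,CGPS}. When $\sigma=0$ the equation also loses all smoothing, since $m_t$ is the image of $m_0$ by a diffeomorphism. The initial condition can then be forgotten in a weak sense only, for instance because the characteristics contract, or because they are chaotic. The chaotic case is studied in discrete time under the name of self-consistent transfer operators. Uniqueness of the physical state is known there for weak coupling or under structural conditions \cite{BLS,Tan}, and it can fail for strong coupling \cite{BKZ}.

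\subsection{Common noise}
Can a common noise, possibly of finite dimension, restore uniqueness of the equilibrium of this infinite dimensional system? Maillet \cite{Mai}, for $\sigma=0$, and Delarue, Maillet and Tanr\'e \cite{DMT}, for small $\sigma>0$, proved that an additive noise on $\R^d$ does so if the interaction pulls each particle strongly towards the conditional mean. The population then stays close to a Dirac mass, whose centre is an almost autonomous diffusion. Uniform in time propagation of chaos is left as a question in \cite{DMT}. Bao and Wang \cite{BW} treat interactions that are weak compared with the noise. Gess, Gvalani and Martini \cite{GGM} show, for $\sigma>0$ and convolution interactions on the torus, that a strong enough incompressible noise leaves the uniform density as the only equilibrium.

Each of these arguments uses a dissipative term of the deterministic equation, either a contracting drift or a Laplacian. We are interested in what the common noise achieves when there is none.

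\subsection{Contribution}
Our principal result (Corollary~\ref{cor:finite}) is the following.

\medskip
\textit{Let $d\ge3$ and let $b$ be any smooth mean field drift. There are finitely many trigonometric fields $\xi_k$, of arbitrarily small amplitude, such that for every $\sigma\in[0,1]$ Equation~\eqref{eq:spde} has an invariant measure $\bar P_\sigma$ which attracts all atomless initial conditions. For bounded initial densities the convergence is exponential, uniformly in $\sigma$.}
\medskip

Atoms are conserved when $\sigma=0$, so they must be excluded. The population does not collapse to a point: $\bar P_\sigma$ is carried by atomless measures, and nearby particles separate exponentially fast. We deduce that $\bar P_\sigma$ is H\"older continuous in $\sigma$ up to $\sigma=0$, and that particles driven by the common noise only satisfy propagation of chaos uniformly in time (Corollary~\ref{cor:chaos}).

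The result comes from a criterion on the derivative of the flow (Theorem~\ref{th:main}). We verify it for isotropic noises of any intensity, provided that they span the interaction, have a nonzero Lyapunov exponent and have a short enough correlation length (Theorem~\ref{th:iso}). We also verify it for a class of models with additive noise (Proposition~\ref{prop:add}). An example shows that the condition on the derivative cannot be dropped (Proposition~\ref{prop:counter}).

The proof has two main ingredients. The first is that a chaotic compressible flow forgets the measure it transports, uniformly over all adapted drifts in a bounded class (Proposition~\ref{prop:key}). This allows the drift to be the unknown mean field. The second concerns the infinitely many modes of the interaction which a finite dimensional noise does not reach. Treating them as a perturbation costs one derivative, which no smoothing gives back. We absorb the loss by using the first ingredient in two Sobolev spaces at once, and this is where $d\geq3$ is needed.

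\subsection{Further connections with the literature}
Equation~\eqref{eq:spde} with $\sigma=0$ was derived from particles, on finite time intervals, by Coghi and Flandoli \cite{CF}. For flows without interaction, the alternative between collapse and a diffuse statistical equilibrium, and the threshold $d/4$ that appears below, go back to \cite{LJ,BH}. The use of negative moments of the two-point motion comes from \cite{BS,DKK}.

For \textit{volume preserving} random flows, decay in negative Sobolev norms was obtained by pseudodifferential calculus in \cite{BFP,DD}. Step~1 in Section~\ref{sec:sob} follows that idea. Mixing results for active scalars appear in \cite{LTZ,ACF}, and the diffusive effect of a noise with short correlation length in \cite{Gal}. Our flows preserve no given measure, and the limit is a random state which is not known in advance.

Coupling two solutions by a Girsanov shift is a standard method for stochastic PDEs \cite{EMS,BKS}. We turn the coupling into a rate with the weak Harris argument of \cite{HMS}.

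\subsection{Organisation of the paper}
Section~\ref{sec:main} contains the assumptions, the statements and the examples. Section~\ref{sec:proofmain} deduces Theorem~\ref{th:main} from Proposition~\ref{prop:key}, which is proved in Section~\ref{sec:key}. Isotropic noises are treated in Section~\ref{sec:iso}, and the two other examples in the Appendix.

\subsection{Notation}
We set $\T^d=\R^d/(2\pi\Z)^d$, with distance $|x-y|$ and normalized Lebesgue measure $\Leb$. The compact space of probability measures on $\T^d$ is denoted by $\cP$, and $\dd_1$ is the $1$-Wasserstein distance. The letter $\Phi$ always stands for a function on $\cP$ that is $1$-Lipschitz for $\dd_1$. For $m\in\cP$ we put
\[
\kappa_m(\eps)=(m\otimes m)\{(x,y):|x-y|\le\eps\}.
\]
Thus $m$ is atomless if and only if $\kappa_m(\eps)\to0$ as $\eps\to0$.

For a distribution $\nu$ we write $\hat\nu_k=\langle\nu,e^{-\mathrm ik\cdot x}\rangle$, and the norm of $H^{-s}$ is given by $\|\nu\|_{-s}^2=\sum_k(1+|k|^2)^{-s}|\hat\nu_k|^2$. If $0<\gamma<d$ and $s=(d-\gamma)/2$, then for positive measures and for bounded densities
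\begin{equation}\label{eq:bessel}
\|\nu\|_{-s}^2=\iint g_\gamma(x-y)\,\nu(\dd x)\nu(\dd y),\qquad C^{-1}|z|^{-\gamma}\le g_\gamma(z)\le C|z|^{-\gamma},
\end{equation}
where $g_\gamma$ is the periodic Bessel kernel. We fix $r=d+2$ and let $\dd_*(m,m')=\|m-m'\|_{-r}$. The embedding $H^r\subset C^1$ and a mollification of test functions give
\begin{equation}\label{eq:dist}
\dd_*\le C\dd_1,\qquad \dd_1\le C\dd_*^{1/r}.
\end{equation}
The Jacobian matrix of $f$ is $Df$, and $A^{-\top}$ is the inverse transpose of $A$. Total variation distances take values in $[0,1]$. The constants $C,c>0$ may change from line to line.

\section{Main result: uniqueness recovery without idiosyncratic noise}\label{sec:main}

\subsection{Stochastic Fokker-Planck PDE and conditional McKean-Vlasov SDE}
Throughout, $\bar\sigma\ge0$ is an arbitrary fixed number and $\sigma\in[0,\bar\sigma]$. We are given fields $(\xi_k)_{k\ge1}$ with $\sum_k\|\xi_k\|_{C^j}^2<\infty$ for every $j$. Only the first $n$ of them act as noises. The drift $b$ is called \textit{smooth} if, for every $j$, the map $m\mapsto b(\cdot,m)$ is Lipschitz from $(\cP,\dd_*)$ to $C^j(\T^d;\R^d)$. Examples are
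\[
b(x,m)=G(x)+\int K(x,y)\,m(\dd y)
\]
with arbitrary smooth $G$ and $K$, and smooth functions of $x$ and of finitely many Fourier coefficients of $m$.

The common noise is defined on a space $\Omega_0$, and $(X_0,B)$ on a space $\Omega_1$. We write $\E_1$ for integration over $\Omega_1$ and $\E$ for the full expectation. As its coefficients are Lipschitz, \eqref{eq:mkv} has a unique strong solution, and the same is true for random adapted coefficients (see \cite[Chap.~2]{CD}). By the solution of \eqref{eq:spde} we mean the corresponding Markov process $(m_t)$. Its semigroup is denoted by $\sP_t$. An invariant measure is a probability $\bar P$ on $\cP$ with $\bar P\sP_t=\bar P$ for all $t$.

\subsection{Assumptions}
The first assumption says that the whole family $(\xi_k)$ spans the interaction. It puts no bound on the strength of the interaction.

\begin{assumption}\label{A1}
We have $b(x,m)=G(x)+\sum_{k\geq1}h_k(m)\xi_k(x)$, where $G$ is smooth and
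\[
|h_k(m)|\le R_k,\qquad|h_k(m)-h_k(m')|\le R_k\dd_*(m,m'),\qquad R^2:=\sum_kR_k^2<\infty.
\]
\end{assumption}

\begin{definition}
An admissible drift is a random field $u_t=G+\sum_{k\geq1}h^k_t\xi_k$ whose coefficients are progressively measurable and satisfy $|h_t^k|\le R_k$. It may be defined on any filtered space on which $B$ and the $W^k$ are independent Brownian motions.
\end{definition}

For such a drift, let $\varphi_{\tau,t}$ be the stochastic flow of diffeomorphisms of
\begin{equation}\label{eq:flow}
\dd Y_t=u_t(Y_t)\dd t+\sigma\,\dd B_t+\sum_{k\le n}\xi_k(Y_t)\dd W^k_t .
\end{equation}
All starting points receive the same $B$. The flow acts on distributions by $\langle S_{\tau,t}\nu,f\rangle=\langle\nu,f\circ\varphi_{\tau,t}\rangle$. We abbreviate $\varphi_t=\varphi_{0,t}$ and $S_t=S_{0,t}$. The drift $u_t=b(\cdot,m_t)$ is admissible, and for this drift $m_t=\E_1[S_tm_0]$.

The second assumption concerns the flow without interaction. Let $P^{(2)}_t$ be the transition kernel of $(\varphi_t(x),\varphi_t(y))$ on $\mathcal O=\{(x,y):x\ne y\}$, for $u=G$ and $n=\infty$.

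\begin{assumption}\label{A2}
For each $\sigma\in[0,\bar\sigma]$, the kernels $P_t^{(2)}$, $t>0$, are strong Feller. Moreover, if $\mathcal K\subset\mathcal O$ is compact and $O\subset\mathcal O$ is open and nonempty, then for all large $t$ we have $P^{(2)}_t(z,O)>0$ for every $z\in\mathcal K$.
\end{assumption}

Since $\mathcal O$ is connected, this holds whenever the two-point motion is elliptic on $\mathcal O$.

Finally, we ask the flow to contract or to expand on average. In each of the next two conditions, it is required that there exist $T>0$ and $\theta<1$ such that the inequalities hold for $J=D\varphi_T(x)$, for $n=\infty$, and for all admissible drifts, all $\sigma\in[0,\bar\sigma]$, all $x$ and all unit vectors $v$.
\begin{itemize}
\item[$(\mathrm C_\gamma)$] Here $0<\gamma\le1$, and $\E|Jv|^\gamma\le\theta$.
\item[$(\mathrm E_\gamma)$] Here $0<\gamma<d$, $\ \E|Jv|^{-\gamma}\le\theta$, and $\E\big[(\det J)^{-1}|J^{-\top}v|^{\gamma-d}\big]\le\theta$.
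\end{itemize}
We shall see in \eqref{eq:dual} that the two expectations in $(\mathrm E_\gamma)$ have the same average over $v$.

\subsection{Restoration of uniqueness}
The key estimate is linear, and uniform over admissible drifts.

\begin{proposition}\label{prop:key}
Let Assumptions~\ref{A1} and~\ref{A2} hold. The following estimates are true for all admissible drifts, all $\sigma\in[0,\bar\sigma]$, all $t\ge0$ and all $x\ne y$, with constants $C,c,n_0$ that depend on none of these.

{\rm(a)} Under $(\mathrm C_\gamma)$, for $n=\infty$, we have $\E|\varphi_t(x)-\varphi_t(y)|^\gamma\le Ce^{-ct}|x-y|^\gamma$.

{\rm(b)} Under $(\mathrm E_\gamma)$, for $n_0\le n\le\infty$ and $s=(d-\gamma)/2$,
\begin{align}
\E|\varphi_t(x)-\varphi_t(y)|^{-\gamma}&\le Ce^{-ct}|x-y|^{-\gamma}+C,\label{eq:twopoint}\\
\E\|S_t\nu\|_{-s}^2&\le Ce^{-ct}\|\nu\|_{-s}^2\qquad\text{for all $\nu\in H^{-s}$ with $\hat\nu_0=0$.}\label{eq:forget}
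\end{align}
\end{proposition}

It leads to the following criterion for the nonlinear equation.

\begin{theorem}\label{th:main}
Let Assumptions~\ref{A1} and~\ref{A2} hold, and let $\sigma\in[0,\bar\sigma]$.

{\rm(i)} Suppose that $(\mathrm C_\gamma)$ holds for some $\gamma$ and that $n=\infty$. Then \eqref{eq:spde} has a unique invariant measure $\bar P_\sigma$, and $|\sP_t\Phi(m)-\bar P_\sigma(\Phi)|\le Ce^{-ct}$. The measure $\bar P_0$ is carried by Dirac masses.

{\rm(ii)} Suppose that $(\mathrm E_\gamma)$ holds for some $\gamma$ and that $n=\infty$. Then exactly one invariant measure $\bar P_\sigma$ is carried by atomless measures. If $\sigma>0$, there is no other invariant measure. For all $m\in\cP$ and $t\geq0$,
\begin{equation}\label{eq:main}
|\sP_t\Phi(m)-\bar P_\sigma(\Phi)|\le C\big(e^{-ct}+\kappa_m(e^{-ct})^c\big).
\end{equation}

{\rm(iii)} Suppose that $(\mathrm E_\gamma)$ and $(\mathrm E_{\gamma+2})$ hold for some $\gamma$. Then the conclusions of {\rm(ii)} also hold for every sufficiently large finite $n$, with the same drift $b$.

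The constants $C,c$, and the threshold for $n$, do not depend on $\sigma,m,t,\Phi$.
\end{theorem}

When $\sigma=0$ the Dirac masses form a compact invariant set, which carries an invariant measure. The term $\kappa_m$ therefore cannot be removed from \eqref{eq:main}.

\begin{corollary}\label{cor:chaos}
In each case of Theorem~\ref{th:main}, we have $|\bar P_\sigma(\Phi)-\bar P_{\sigma'}(\Phi)|\le C|\sigma-\sigma'|^c$ for $\sigma,\sigma'\in[0,\bar\sigma]$. Moreover, let $\sigma=0$ and consider the particles
\[
\dd X^i_t=b(X^i_t,\mu^N_t)\dd t+\sum_{k\le n}\xi_k(X^i_t)\dd W^k_t,\qquad\mu_t^N=\frac1N\sum_{i=1}^N\delta_{X^i_t}.
\]
Suppose that the $X_0^i$ are i.i.d.\ and independent of $W$, and that their law $m$ satisfies $\kappa_m(\eps)\le C_0\eps^a$ for some $C_0,a>0$. Then, with constants that also depend on $C_0$ and $a$,
\[
\sup_{t\ge0}\big|\E\Phi(\mu^N_t)-\sP_t\Phi(m)\big|\le CN^{-c}.
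\]
\end{corollary}

\subsection{Discussions and examples}

\subsubsection*{A prototype: isotropic noise and an arbitrary interaction}
Let $q$ be a continuous map from $\R^d$ to the nonnegative symmetric matrices, which decays faster than any power. Assume that $q(0)$ is positive definite and that $q(O\zeta)=Oq(\zeta)O^\top$ for every orthogonal matrix $O$. The degree of compressibility of $q$ is
\[
\wp=\frac{\int\zeta\cdot q(\zeta)\zeta\,\dd\zeta}{\int|\zeta|^2\,\mathrm{Tr}\,q(\zeta)\,\dd\zeta}\in(0,1].
\]
The noise of intensity $\sigma_0>0$ and correlation length $\ell\in(0,1]$ consists of the fields
\begin{equation}\label{eq:fields}
\sigma_0\sqrt{\ell^d\mu}\ e\cos(k\cdot x),\qquad\sigma_0\sqrt{\ell^d\mu}\ e\sin(k\cdot x),
\end{equation}
listed by increasing $|k|$. Here $k\in\Z^d$, the vector $e$ runs through an orthonormal eigenbasis of $q(\ell k)$, and $\mu$ is the corresponding eigenvalue. The spatial covariance of this noise is $\sigma_0^2\ell^d\sum_kq(\ell k)\cos(k\cdot(x-y))$.

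For a smooth drift $b$, let $\beta_k$ be the Lipschitz constant, for $\dd_*$, of the $k$-th Fourier coefficient of $b(\cdot,m)$. The sequence $(\beta_k)$ decays faster than any power. We ask that the noise excite the modes of the interaction:
\begin{equation}\label{eq:span}
\text{for some $a>0$,}\qquad q(\ell k)\ge a\beta_kI\quad\text{for all }k\in\Z^d.
\end{equation}
This holds for all small $\ell$ if finitely many $\beta_k$ are nonzero, as in models of Kuramoto type. It also holds for small $\ell$ if the kernel $K$ is analytic and $q(\zeta)\geq ce^{-C|\zeta|}I$.

\begin{theorem}\label{th:iso}
Let $b$ be smooth and let $\wp\neq d/4$. There is $c_0=c_0(b,q)>0$ such that, for every $\sigma_0>0$ and every $\ell\le c_0\min(1,\sigma_0)$ satisfying \eqref{eq:span}, Theorem~\ref{th:main} applies to the noise \eqref{eq:fields}. More precisely, part {\rm(i)} applies if $\wp>d/4$, part {\rm(ii)} if $\wp<d/4$, and part {\rm(iii)} if $\wp<(d-2)/8$.
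\end{theorem}

\begin{corollary}\label{cor:finite}
Let $d\ge3$, let $b$ be any smooth drift, and let $\eps>0$ and $\alpha\in(0,1)$. There are finitely many fields of the form \eqref{eq:fields}, with $\sum_{k\le n}\|\xi_k\|^2_{C^\alpha}\le\eps$, for which the conclusions of Theorem~\ref{th:main}{\rm(ii)} and Corollary~\ref{cor:chaos} hold. For $d=2$ the same is true with countably many fields, and with finitely many if finitely many $\beta_k$ are nonzero.
\end{corollary}

By Gr\"onwall's lemma, such a noise moves the solution by at most $Ce^{Ct}\sqrt\eps$ in expected $\dd_1$ distance, where $C$ depends on $b$ only. It is thus a small perturbation on bounded time intervals.

\subsubsection*{A variant: additive noise}
An additive noise spans the interactions $b(x,m)=G(x)+h(m)$, which are the analogue on the torus of the prototype in \cite{DMT}. The expansion must then come from $G$. Let $(e_k)$ be the canonical basis of $\R^d$.

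\begin{proposition}\label{prop:add}
Let $d\ge2$ and $\sigma_0>0$. Take $\xi_k=\sigma_0e_k$ for $k\le d$ and $\xi_k=0$ for $k>d$. Let $G_0$ be a trigonometric polynomial and let $h:\cP\to\R^d$ be Lipschitz for $\dd_*$. For every $\eps>0$ there is a trigonometric polynomial $G$, with $\|G-G_0\|_{-1}\le\eps$, such that Theorem~\ref{th:main}{\rm(ii)} applies to $b(x,m)=G(x)+h(m)$.
\end{proposition}

\subsubsection*{An example without uniqueness recovery}
Assumptions~\ref{A1} and~\ref{A2} are not enough by themselves. In the next example the population splits into two clusters, whose masses remember the initial condition.

\begin{proposition}\label{prop:counter}
Let $d=1$, $\sigma=0$ and $b(\cdot,m)=K*m$ with $K(z)=\sin z-\frac14\sin2z$. If $\sum_k\|\xi_k'\|_\infty^2$ is small enough, there are two smooth initial densities for which the laws of $m_t$ do not converge to a common limit.
\end{proposition}

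In particular, the bound on $\ell$ in Theorem~\ref{th:iso} cannot be omitted.

\begin{remark}
The noise of Corollary~\ref{cor:finite} depends on the space variable, and it is not small in $C^1$. The constants in Theorem~\ref{th:main} are not explicit. We do not treat the whole space, the critical value $\wp=d/4$, or finite dimensional noise for general interactions when $d\le2$.
\end{remark}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proofmain}

In this section we take Proposition~\ref{prop:key} for granted. All constants are uniform in $\sigma$ and in the relevant values of $n$.

\subsection{First preliminary estimate: finite time stability}
For a diffeomorphism $\varphi$, set $[\varphi]_j=\|D\varphi\|_{C^j}+\|D(\varphi^{-1})\|_{C^j}$. Admissible drifts are bounded in each $C^j$ by a deterministic constant. The usual moment estimates for the spatial derivatives of a flow \cite[Chap.~4]{Kun} and Sobolev embedding give the first two facts below.
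\begin{itemize}
\item[(F1)] For all $T,j,p$, the moments $\E[\varphi_t]_j^p$ are bounded uniformly in $t\le T$, $u$, $\sigma$ and $n$. The same is therefore true of the moments of the operator norm of $S_t$ on $H^{-a}$, $0\le a\le r$.
\item[(F2)] Keep the process $u$ fixed and let $(\sigma',n)\to(\sigma,\infty)$. Then the corresponding maps $\varphi_t$ converge in $L^p(\Omega;C^j)$, uniformly in $u$.
\item[(F3)] Admissibility is preserved by a time shift by $\tau$, and by conditioning on an event of $\mathcal F_\tau$. Hence moment bounds that are uniform over admissible drifts also hold for $\varphi_{\tau,\tau+t}$ conditionally on $\mathcal F_\tau$. By approximation with simple variables, the data $x,v,\nu$ may then be $\mathcal F_\tau$-measurable.
\end{itemize}
We use (F3) whenever an estimate is iterated.

\begin{lemma}\label{lem:stab}
There is $L>0$ such that two solutions with the same common noise, and with intensities $\sigma$ and $\sigma'$, satisfy
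\[
\E\,\dd_1(m_t,m'_t)\le e^{Lt}\big(\dd_1(m_0,m_0')+|\sigma-\sigma'|\big).
\]
\end{lemma}

\begin{proof}
Couple $X_0$ and $X_0'$ optimally, use the same $B$, and lift $Z=X-X'$ to $\R^d$. For $a>|\sigma-\sigma'|$, the drift of $\psi_t=(|Z_t|^2+a^2)^{1/2}$ is at most $C\psi_t+C\dd_*(m_t,m_t')$ by It\^o's formula. Since $\dd_*(m_t,m'_t)\le C\dd_1(m_t,m'_t)\le C\E_1\psi_t$, Gr\"onwall's lemma gives the result.
\end{proof}

\subsection{Second preliminary estimate: asymptotic coupling}
Fix $m,\tilde m\in\cP$. Let $(m_t)$ be the solution started from $m$, and $u_t=b(\cdot,m_t)$. Let $(\tilde m_t)$ be the conditional law in the McKean-Vlasov equation started from $\tilde m$, with the same noises and with the drift
\begin{equation}\label{eq:tildeu}
\tilde u_t=G+\sum_{k\le n}h_k(m_t)\xi_k+\sum_{k>n}h_k(\tilde m_t)\xi_k .
\end{equation}
This drift is admissible, and $\tilde m_t=\E_1[\tilde S_t\tilde m]$, where $\tilde S$ is associated with $\tilde u$. The pair $(m_t,\tilde m_t)$ is Markov.

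In case (i) of the theorem we let $V=1$. In the other two cases we let $s=(d-\gamma)/2$ and
\[
V(m)=\|m\|_{-s'}^2\in[1,\infty],\qquad s'=s\ \text{ in case (ii)},\qquad s'=s-1\ \text{ in case (iii)}.
\]
Proposition~\ref{prop:key}(b) is then available in both $H^{-s}$ and $H^{-s'}$.

\begin{lemma}\label{lem:coupling}
We have $\sP_tV\le Ce^{-ct}V+C_V$. There are $T>0$, $\vartheta<1$ and a symmetric measurable function $\Psi$ on $\{V<\infty\}^2$, bounded on each set $\{V\le M\}^2$, such that $\dd_1\le C\Psi$ and
\begin{equation}\label{eq:coupling}
\E\Psi(m_T,\tilde m_T)\le\vartheta\Psi(m,\tilde m),\qquad\E\int_0^\infty\dd_*(m_t,\tilde m_t)^2\dd t\le C\Psi(m,\tilde m).
\end{equation}
In case {\rm(iii)}, this holds for all large $n$.
\end{lemma}

\begin{proof}
\textit{Step 1.} Put $\nu_t=m_t-\tilde m_t$, $\sB_t=\|\nu_t\|_{-r}$ and $w_t=u_t-\tilde u_t$. Then
\[
\|w_t\|_{C^r}\le\eta_n\sB_t,\qquad\eta_n:=\sum_{k>n}R_k\|\xi_k\|_{C^r},
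\]
where $\eta_n\to0$ and $\eta_\infty=0$. By the It\^o-Wentzell formula, $y_\tau=\tilde\varphi_\tau^{-1}(\varphi_\tau(x))$ solves the ordinary differential equation $\dot y_\tau=D\tilde\varphi_\tau(y_\tau)^{-1}w_\tau(\tilde\varphi_\tau(y_\tau))$. Differentiating $\tau\mapsto f(\tilde\varphi_t(y_\tau))$ for a smooth $f$, we get
\[
f(\varphi_t(x))-f(\tilde\varphi_t(x))=\int_0^t\big(w_\tau\cdot\nabla(f\circ\tilde\varphi_{\tau,t})\big)(\varphi_\tau(x))\,\dd\tau .
\]
Integrate against $m$ and apply $\E_1$. Given the common noise, $w_\tau$ is deterministic and $\varphi_\tau$ is independent of $\tilde\varphi_{\tau,t}$. Therefore
\begin{equation}\label{eq:duhamel}
\nu_t=\E_1\Big[\tilde S_t\nu_0-\int_0^t\tilde S_{\tau,t}\nabla\cdot(m_\tau w_\tau)\,\dd\tau\Big].
\end{equation}
We have $\|\nabla\cdot(m_\tau w_\tau)\|_{-r}\le C\|w_\tau\|_\infty\le C\sB_\tau$. So (F1) and Gr\"onwall's lemma give, for every $T$, a constant $L_T\geq1$ with
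\begin{equation}\label{eq:B}
\sup_{t\le T}\E\sB_t^2\le L_T^2\sB_0^2 .
\end{equation}
It follows from \eqref{eq:dist} and the Markov property that $\E\int_0^\infty\sB_t^2\dd t\le C\sum_{j\geq0}\E\,\dd_1(m_{jT},\tilde m_{jT})$. Thus the second inequality in \eqref{eq:coupling} follows from the first and from $\dd_1\le C\Psi$.

\textit{Step 2.} In case (i), let $\Psi$ be the optimal transport cost for $|x-y|^\gamma$. As $\tilde u=u$, we can push an optimal coupling forward by $\varphi_T$ and apply $\E_1$. Proposition~\ref{prop:key}(a) then proves the lemma for $T$ large.

\textit{Step 3.} Consider cases (ii) and (iii). Write $m=(m-\Leb)+\Leb$. Apply \eqref{eq:forget} to the first term, and \eqref{eq:bessel} and \eqref{eq:twopoint} to the second. With Jensen's inequality for $\E_1$, this gives $\E V(m_t)\le Ce^{-ct}V(m)+C_V$. The same bound holds for $\tilde m_t$.

Let $\sA_t=\|\nu_t\|_{-s}\ge\sB_t$ and $\sU_t=\|m_t\|_{-s'}+\|\tilde m_t\|_{-s'}\geq1$. For a large $T$, which we now fix,
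\begin{equation}\label{eq:AU}
(\E\sU_T^2)^{1/2}\le\tfrac14\sU_0+C_1,\qquad\E\sA_T\le\tfrac14\sA_0+C_2\eta_n\sB_0\sU_0 .
\end{equation}
The first inequality has just been proved. For the second, we bound the first term of \eqref{eq:duhamel} by \eqref{eq:forget}. The integral term vanishes in case (ii). In case (iii),
\[
\|\nabla\cdot(m_\tau w_\tau)\|_{-s}\le C\|w_\tau\|_{C^r}\|m_\tau\|_{-(s-1)}\le C\eta_n\sB_\tau\sU_\tau,
\]
and we conclude by (F1), the Cauchy-Schwarz inequality and \eqref{eq:B}.

\textit{Step 4.} The factor $\sU_0$ in \eqref{eq:AU} is unbounded, so smallness of $\eta_n$ does not make $\sA$ contract. We use instead
\[
\Psi(m,\tilde m)=\sA_0^p+\eps\,\sB_0^p\,\sU_0 .
\]
Choose $p\in(0,1/r]$ with $L_T^p\le2$. Then $\dd_1\le C\Psi$ by \eqref{eq:dist}. Jensen's inequality, the Cauchy-Schwarz inequality, \eqref{eq:B} and \eqref{eq:AU} give
\[
\E\sA_T^p\le4^{-p}\sA_0^p+(C_2\eta_n)^p\sB_0^p\sU_0,\qquad
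\E[\sB_T^p\sU_T]\le\tfrac12\sB_0^p\sU_0+2C_1\sA_0^p .
\]
Choose $\eps>0$ with $4^{-p}+2C_1\eps<1$, and then take $n$ so large that $(C_2\eta_n)^p\le\eps/4$. The first inequality in \eqref{eq:coupling} holds with $\vartheta=\max(4^{-p}+2C_1\eps,3/4)$.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{th:main}}

\begin{proof}
\textit{Step 1.} By \eqref{eq:tildeu}, $(\tilde m_t)$ solves the original equation driven by
\[
\tilde W^k_t=W^k_t+\int_0^t\big(h_k(m_\tau)-h_k(\tilde m_\tau)\big)\dd\tau,\qquad k\le n.
\]
The shift is bounded in $\ell^2$. Girsanov's theorem gives a probability $\mathbb Q$ on $\Omega_0$ under which $\tilde W$ is a Brownian motion up to time $t$. Under $\mathbb Q$, the law of $\tilde m_t$ is $\sP_t(\tilde m,\cdot)$. Writing $\Psi=\Psi(m,\tilde m)$, the relative entropy satisfies
\[
H(\p\,|\,\mathbb Q)\le\frac{R^2}2\,\E\int_0^t\dd_*(m_\tau,\tilde m_\tau)^2\dd\tau\le C\Psi .
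\]
The total variation distance is bounded by $\sqrt{H/2}$ (Pinsker) and by $1-\frac12e^{-H}$ (Bretagnolle-Huber). Hence, on a larger space, there is a variable $m'_t$ with law $\sP_t(\tilde m,\cdot)$ and
\[
\p(m'_t\ne\tilde m_t)\le\min\big(C_3\Psi^{1/2},\,1-\tfrac12e^{-C_3\Psi}\big).
\]

\textit{Step 2.} We follow \cite[Theorem~4.8]{HMS}. Let $\mathfrak d=\min(1,4C_3\Psi^{1/2})$ and $\mathsf v=V(m)+V(\tilde m)$. For $t=jT$, Lemma~\ref{lem:coupling} gives
\[
\E\,\mathfrak d(m_t,m_t')\le4C_3\vartheta^{j/2}\Psi^{1/2}+\p(m'_t\ne\tilde m_t).
\]
We can thus fix $j$ and $\eps_0\in(0,1/2)$ so that $\sP_tV\le V/8+C_V$, and so that
\[
\E\,\mathfrak d(m_t,m'_t)\le(1-\eps_0)\,\mathfrak d(m,\tilde m)\qquad\text{if $\mathfrak d(m,\tilde m)<1$ or $\mathsf v\le4C_V$.}
\]
Set $\mathfrak d_\beta=(\mathfrak d\,(1+\beta\mathsf v))^{1/2}$. By the Cauchy-Schwarz inequality,
\[
\big(\E\,\mathfrak d_\beta(m_t,m_t')\big)^2\le\E\,\mathfrak d(m_t,m_t')\,\big(1+\beta\mathsf v/8+2\beta C_V\big).
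\]
In the two cases above, this is at most $(1-\eps_0)(1+2\beta C_V)\,\mathfrak d_\beta(m,\tilde m)^2$. In the remaining case $\mathfrak d=1$ and $\mathsf v>4C_V$, and it is at most $\frac{1+5\beta C_V/2}{1+4\beta C_V}\,\mathfrak d_\beta(m,\tilde m)^2$. Both factors are less than $1$ for small $\beta>0$. So $\sP_t$ strictly contracts the seminorm $\sup|F(m)-F(\tilde m)|/\mathfrak d_\beta(m,\tilde m)$ on bounded measurable functions. Since $\dd_1\le C\mathfrak d_\beta$, iteration and the bound on $\sP_tV$ give, for all $t\geq0$,
\[
|\sP_t\Phi(m)-\sP_t\Phi(\tilde m)|\le Ce^{-ct}\big(V(m)+V(\tilde m)\big)^{1/2}.
\]

The semigroup is Feller by Lemma~\ref{lem:stab}, and $\cP$ is compact. The Krylov-Bogoliubov procedure, started from $\Leb$, gives an invariant measure $\bar P_\sigma$. As $V$ is lower semicontinuous, $\bar P_\sigma(V)\le C_V$. Hence
\begin{equation}\label{eq:finiteV}
|\sP_t\Phi(m)-\bar P_\sigma(\Phi)|\le Ce^{-ct}V(m)^{1/2}.
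\end{equation}
This proves (i), because the Dirac masses form a closed invariant set when $\sigma=0$. In the other cases, \eqref{eq:bessel} shows that $\bar P_\sigma$ is carried by atomless measures.

\textit{Step 3.} When $\sigma=0$, a solution with $V(m_0)=\infty$ never enters $\{V<\infty\}$. To obtain \eqref{eq:main}, we therefore mollify at an intermediate time. Let $\bar\gamma=d-2s'$, and let $\chi_\delta$ be the uniform law on the ball of radius $\delta\le1$. The function $m\mapsto V(m*\chi_\delta)$ is convex. By \eqref{eq:bessel} it is at most $C\iint\max(|x-y|,\delta)^{-\bar\gamma}m(\dd x)m(\dd y)$. Apply Jensen's inequality to $m_t=\E_1[S_tm]$, and use \eqref{eq:twopoint} for the pairs whose initial distance exceeds $\eps$. For $\tau\le t/2$ we get
\[
\E V(m_{t-\tau}*\chi_\delta)\le C\big(1+e^{-ct/2}\eps^{-\bar\gamma}+\delta^{-\bar\gamma}\kappa_m(\eps)\big).
\]
Choose
\[
\eps=e^{-ct/(2\bar\gamma)},\qquad\delta=\max\big(\kappa_m(\eps)^{1/\bar\gamma},e^{-Lt}\big),\qquad\tau=\frac1{2L}\log\frac1\delta\le\frac t2 .
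\]
Then $\E V(m_{t-\tau}*\chi_\delta)\le C$. We now write $\sP_t\Phi(m)=\E\,\sP_\tau\Phi(m_{t-\tau})$ and replace $m_{t-\tau}$ by $m_{t-\tau}*\chi_\delta$. Lemma~\ref{lem:stab} and \eqref{eq:finiteV} yield
\[
|\sP_t\Phi(m)-\bar P_\sigma(\Phi)|\le e^{L\tau}\delta+Ce^{-c\tau}=\delta^{1/2}+C\delta^{c/(2L)}.
\]
This gives \eqref{eq:main} with a smaller $c\le1$.

\textit{Step 4.} Integrate \eqref{eq:main} against an invariant measure carried by atomless measures, and let $t\to\infty$. This shows that the measure equals $\bar P_\sigma$.

Finally, let $\sigma>0$. Take two solutions $X,X'$ of \eqref{eq:mkv} that are independent given $W$ and $m_0$. The first coordinate of $X-X'$ is a continuous semimartingale whose bracket grows at rate at least $2\sigma^2$. By the occupation times formula, it spends zero time in $2\pi\Z$. So $m_t$ is almost surely atomless for almost every $t$, and every invariant measure is carried by atomless measures.
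\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:chaos}]
Starting from $\Leb$, Theorem~\ref{th:main} and Lemma~\ref{lem:stab} give
$|\bar P_\sigma(\Phi)-\bar P_{\sigma'}(\Phi)|\le Ce^{-ct}+e^{Lt}|\sigma-\sigma'|$. We optimize in $t$.

When $\sigma=0$, the process $\mu^N$ is itself the solution of \eqref{eq:spde} started from $\mu_0^N$. We have $\E\kappa_{\mu^N_0}(\eps)\le N^{-1}+C_0\eps^a$. By Theorem~\ref{th:main} and Jensen's inequality, the error at time $t$ is at most $C(e^{-ct}+N^{-c})$. By Lemma~\ref{lem:stab}, it is also at most $e^{Lt}\E\,\dd_1(\mu_0^N,m)\le Ce^{Lt}N^{-1/(d+2)}$. We use the second bound for $t\le\log N/(2L(d+2))$, and the first one afterwards.
\end{proof}

\section{Proof of Proposition~\ref{prop:key}}\label{sec:key}

\subsection{Ansatz}
For $u=G$, formula \eqref{eq:bessel} expresses $\E\|S_t\nu\|_{-s}^2$ through the two-point motion, which is an ergodic Markov process. For an adapted drift this motion is not Markov. Removing the drift by Girsanov's theorem costs a factor $e^{R^2t}$, which in general is much larger than the decay we hope for.

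We therefore change measure on bounded time intervals only. Let $n=\infty$ and $\tau,t\geq0$. Let $\mathbb Q$ be the probability under which the processes $W^k+\int h^k$ are Brownian motions on $[\tau,\tau+t]$. Under $\mathbb Q$, the map $\varphi_{\tau,\tau+t}$ is independent of $\mathcal F_\tau$ and has the law of the flow with drift $G$. The conditional second moment of $\dd\mathbb Q/\dd\p$ is at most $e^{R^2t}$, so for every event $A$
\begin{equation}\label{eq:girsanov}
\p(A\,|\,\mathcal F_\tau)\ge e^{-R^2t}\,\mathbb Q(A\,|\,\mathcal F_\tau)^2 .
\end{equation}
From time to time, then, the flow behaves like the flow without interaction, and $S_t\nu$ becomes small. The main point is that the drift cannot undo this gain later. We prove it by showing first that $S_t$ is bounded in mean square, uniformly in $t$. This bound plays the role that conservation of the $L^2$ norm has for incompressible flows.

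\subsection{Estimates for the two-point motion}
Let $\rho_t=|\varphi_t(x)-\varphi_t(y)|$, and write $y=x+\rho_0v$. The ratio $\rho_T/\rho_0$ lies between $[\varphi_T]_0^{-1}$ and $[\varphi_T]_0$. On the event $\{[\varphi_T]_1\le M\}$ and for small $\rho_0$, it differs from $|D\varphi_T(x)v|$ by at most $CM\rho_0$. By (F1), for every real $a$,
\begin{equation}\label{eq:linearize}
\E(\rho_T/\rho_0)^a-\E|D\varphi_T(x)v|^a\longrightarrow0\qquad\text{as }\rho_0\to0,
\end{equation}
uniformly in $x,v,u,\sigma,n$.

\begin{proof}[Proof of Proposition~\ref{prop:key}{\rm(a)}]
By \eqref{eq:linearize} there are $\delta\in(0,1)$ and $\theta'<1$ such that $\E\rho_T^\gamma\le\theta'\rho_0^\gamma$ when $\rho_0\le\delta$. Let $f(\rho)=\min(\rho,\delta)^\gamma$. Then $(f(\rho_{jT}))_j$ is a supermartingale, and $\E f(\rho_{jT})\le\theta'f(\rho_0)$ when $j\ge1$ and $\rho_0\le\delta$.

Fix $\sigma$. By Assumption~\ref{A2}, there is $j$ such that $P^{(2)}_{jT}(z,\{\rho<\delta/2\})>0$ for all $z$ in the compact set $\{\rho\ge\delta\}$. This probability is lower semicontinuous in $(\sigma,z)$. It is thus bounded below on that set, for all nearby intensities. By \eqref{eq:girsanov}, $\p(\rho_{jT}<\delta/2)$ is bounded below for all admissible drifts.

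Cover $[0,\bar\sigma]$ by finitely many such neighbourhoods and take the largest $j$. The supermartingale property gives $\theta''<1$ with $\E f(\rho_{jT})\le\theta''f(\rho_0)$ for all $\rho_0$. Since $f(\rho)$ is comparable to $\rho^\gamma$, iteration and (F1) prove (a).
\end{proof}

From now on we assume $(\mathrm E_\gamma)$. Both of its expectations are submultiplicative in time, by the chain rule and (F3). We may thus replace $T$ by a multiple for which $\theta\le1/32$. By (F1) and (F2), there is $n_0$ such that
\begin{equation}\label{eq:sixteen}
\text{both inequalities in $(\mathrm E_\gamma)$ hold with $\theta=1/16$, for $n_0\le n\le\infty$.}
\end{equation}

\begin{proof}[Proof of \eqref{eq:twopoint}]
By (F1), the map $a\mapsto\E|D\varphi_T(x)v|^{-a}$ is uniformly Lipschitz on $[0,d]$. So it is at most $1/4$ at $\gamma$ and at some fixed $\gamma'\in(\gamma,d)$. Using \eqref{eq:linearize} for small $\rho_0$ and (F1) otherwise, we get $\E\rho_T^{-a}\le\frac12\rho_0^{-a}+C$ for these two exponents. Hence
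\begin{equation}\label{eq:twopoint2}
\E\rho_t^{-a}\le Ce^{-ct}\rho_0^{-a}+C,\qquad a\in\{\gamma,\gamma'\},
\end{equation}
which contains \eqref{eq:twopoint}.
\end{proof}

\subsection{Loss of memory in negative Sobolev norms}\label{sec:sob}
It remains to prove \eqref{eq:forget}. We write $\|\cdot\|$ for $\|\cdot\|_{-s}$.

\medskip
\noindent\textit{Proof outline.}
\begin{itemize}
\item \textit{Steps 1 and 2.} High frequencies contract in mean square. A renewal inequality then reduces the problem to initial data with finitely many Fourier modes.
\item \textit{Step 3.} Such data are dominated by a multiple of $\Leb$. Positivity of the kernel $g_\gamma$ gives a bound that is uniform in time.
\item \textit{Steps 4 and 5.} We prove decay for $u=G$, and then for all admissible drifts.
\item \textit{Step 6.} We make the decay exponential, and uniform in $\sigma$ and $n$.
\end{itemize}

\begin{proof}[Proof of \eqref{eq:forget}]
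\textit{Step 1.} We claim that there is $M_0$ such that, for all $u$, $\sigma$ and $n\ge n_0$,
\begin{equation}\label{eq:high}
\E\|S_T\nu\|^2\le\tfrac14\|\nu\|^2\qquad\text{if $\hat\nu_k=0$ for }|k|\le M_0.
\end{equation}
We have $\|S_T\nu\|^2=\langle\mathcal A\nu,\nu\rangle$, where
\[
\mathcal A\nu=\Big((1-\Delta)^{-s}\big[(\nu/\det D\varphi_T)\circ\varphi_T^{-1}\big]\Big)\circ\varphi_T .
\]
By the change of variables theorem for pseudodifferential operators \cite[Section~18.1]{Hor}, $\mathcal A$ is a classical operator of order $-2s=\gamma-d$. Its principal symbol is
\[
(\det D\varphi_T(x))^{-1}\,|D\varphi_T(x)^{-\top}\zeta|^{\gamma-d}.
\]
If all the quantities $[\varphi_T]_j$ are bounded by given constants, then so are all the seminorms of its symbol, and of the remainder of order $-2s-1$.

By (F1) we can choose deterministic numbers $b_j$ such that the event $\mathcal E=\{[\varphi_T]_j\le b_j\text{ for all }j\}$ has probability as close to $1$ as we wish. Using (F1) again, we arrange that $\E[\mathbf 1_{\mathcal E^c}\|S_T\nu\|^2]\le\frac1{16}\|\nu\|^2$ for all $\nu$.

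The averaged operators $\E[\mathbf 1_{\mathcal E}\mathcal A]$ form a bounded family of pseudodifferential operators. By \eqref{eq:sixteen}, their principal symbols are at most $\frac1{16}|\zeta|^{-2s}$. G{\aa}rding's inequality \cite[Section~18.1]{Hor} states that an operator of order $-2s$ with nonnegative principal symbol has a quadratic form bounded below by $-C\|\nu\|^2_{-s-1/2}$, with $C$ uniform over bounded families. Applying it to $\frac18(1-\Delta)^{-s}-\E[\mathbf 1_{\mathcal E}\mathcal A]$, we obtain
\[
\E\|S_T\nu\|^2\le\tfrac3{16}\|\nu\|^2+C\|\nu\|^2_{-s-1/2}.
\]
This gives \eqref{eq:high} for $M_0\geq16C$.

\textit{Step 2.} Let $\Pi$ be the projection onto the modes $|k|\le M_0$. For fixed $\sigma$ and $n$, let $\Gamma_j$ be the supremum of $(\E\|S_{jT}\nu\|^2)^{1/2}$ over admissible drifts and over $\nu$ with $\hat\nu_0=0$ and $\|\nu\|\le1$. Let $\omega_j$ be the same supremum restricted to $\nu=\Pi\nu$. Define $\Gamma^0_j$ and $\omega_j^0$ in the same way, with the single drift $u=G$.

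Given $\nu$ of mass zero, set $\nu^{(0)}=\nu$ and $\nu^{(i+1)}=S_{iT,(i+1)T}(1-\Pi)\nu^{(i)}$. Each $\nu^{(i)}$ has mass zero and is $\mathcal F_{iT}$-measurable. By \eqref{eq:high}, $\E\|\nu^{(i)}\|^2\le4^{-i}\|\nu\|^2$. By induction,
\[
S_{jT}\nu=\nu^{(j)}+\sum_{i<j}S_{iT,jT}\Pi\nu^{(i)}.
\]
Minkowski's inequality and (F3) give
\begin{equation}\label{eq:renewal}
\Gamma_j\le2^{-j}+\sum_{i<j}2^{-i}\omega_{j-i}.
\end{equation}
The same inequality holds for $\Gamma^0$ and $\omega^0$.

\textit{Step 3.} Let $f=\Pi f$ with $\|f\|\le1$. Then $\|f\|_\infty\le C$, and \eqref{eq:bessel} gives
\[
\|S_tf\|^2=\iint g_\gamma(\varphi_t(x)-\varphi_t(y))f(x)f(y)\,\dd x\,\dd y\le C\iint|\varphi_t(x)-\varphi_t(y)|^{-\gamma}\dd x\,\dd y .
\]
Since $\gamma<\gamma'<d$, Jensen's inequality and \eqref{eq:twopoint2} show that
\begin{equation}\label{eq:ui}
\sup_{t\ge0}\E\|S_tf\|^{2\gamma'/\gamma}\le C .
\end{equation}
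In particular $(\omega_j)$ is bounded. By \eqref{eq:renewal}, $\Gamma_*:=\sup_j\Gamma_j$ is finite.

\textit{Step 4.} In this step and the next, $\sigma$ is fixed and $n=\infty$. We use Harris' theorem in the following form \cite[Theorem~1.5]{HMS}. Call a set small if, for some $t$, the transition probabilities from any two of its points are at total variation distance at most a constant less than $1$. Suppose that a Markov semigroup satisfies $P_t\mathcal V\le Ce^{-ct}\mathcal V+C$ and that all sublevel sets of $\mathcal V$ are small. Then, from every starting point, the transition probabilities converge in total variation to a unique invariant law $\pi$.

We apply this to $P^{(2)}$ and $\mathcal V=\rho^{-\gamma}$, whose sublevel sets are compact in $\mathcal O$. A product of two strong Feller kernels is continuous in total variation \cite[Chap.~1, \S5]{Rev}, so some nonempty open set $O$ is small. By Assumption~\ref{A2}, $P^{(2)}_t(\cdot,O)$ is bounded below on any given compact set, for some $t$. Hence compact sets are small.

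Write $g(x,y)=g_\gamma(x-y)$. By \eqref{eq:twopoint2} with $a=\gamma'$, the function $g$ is uniformly integrable along the two-point motion, so $P_t^{(2)}g\to\pi(g)<\infty$ pointwise. Also $P^{(2)}_tg\le C\rho^{-\gamma}$. If $f=\Pi f$ has mass zero and $u=G$, dominated convergence gives
\[
\E\|S_tf\|^2=\iint P^{(2)}_tg(x,y)f(x)f(y)\,\dd x\,\dd y\longrightarrow\pi(g)\Big(\int f\Big)^2=0.
\]
The range of $\Pi$ has finite dimension, so $\omega^0_j\to0$. By \eqref{eq:renewal}, $\Gamma_j^0\to0$.

\textit{Step 5.} We show that $\omega_j\to0$. Let $\eps,M>0$, choose $j_1\geq1$ with $M\Gamma^0_{j_1}\le\eps/2$, and set $T_1=j_1T$. Take any admissible drift and any $f=\Pi f$ of mass zero with $\|f\|\le1$. Put $Y_i=\|S_{iT_1}f\|$. Chebyshev's inequality under $\mathbb Q$, together with \eqref{eq:girsanov}, gives
\[
\p(Y_{i+1}\le\eps\,|\,\mathcal F_{iT_1})\ge p_1:=\tfrac12e^{-R^2T_1}\qquad\text{on }\{Y_i\le M\}.
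\]
Let $\iota=\inf\{i:Y_i\le\eps\}$. Then $p_1\,\p(\iota>i,\,Y_i\le M)\le\p(\iota=i+1)$. Moreover $\p(Y_i>M)\le\Gamma_*^2/M^2$. For every integer $I\geq1$, it follows that
\[
\p(\iota>I)\le\frac1I\sum_{i<I}\p(\iota>i)\le\frac1{p_1I}+\frac{\Gamma_*^2}{M^2}.
\]
Let $j\ge Ij_1$. On the event $\{\iota=i\}$, with $i\le I$, we restart at time $iT_1$ and use the bound $\Gamma_*$ of Step~3. On the event $\{\iota>I\}$ we use H\"older's inequality and \eqref{eq:ui}. This yields
\[
\omega_j^2\le\Gamma_*^2\eps^2+C\Big(\frac1{p_1I}+\frac{\Gamma_*^2}{M^2}\Big)^{1-\gamma/\gamma'}.
\]
We let $j\to\infty$, then $I\to\infty$, and finally $M\to\infty$ and $\eps\to0$.

\textit{Step 6.} By Step~5, for each $\sigma$ there is $j$ for which the right-hand side of \eqref{eq:renewal}, computed at $(\sigma,\infty)$, is at most $1/4$. It involves finitely many $\omega_i$, and these involve only a bounded set of trigonometric polynomials $f$. For such $f$, the function $S_tf=(f/\det D\varphi_t)\circ\varphi_t^{-1}$ depends continuously on the flow. By (F1) and (F2), each $\omega_i$ is continuous as $(\sigma',n)\to(\sigma,\infty)$. Hence $\Gamma_j\le1/2$ for $\sigma'$ near $\sigma$ and $n$ large. Iteration and (F1) give \eqref{eq:forget} for these parameters. A finite cover of $[0,\bar\sigma]$ completes the proof, after increasing $n_0$.
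\end{proof}

\section{Proof of Theorem~\ref{th:iso}}\label{sec:iso}

\begin{proof}
\textit{Step 1.} Let $G=b(\cdot,\Leb)$ and expand $b(\cdot,m)-G$ in Fourier series. The coefficient of a field \eqref{eq:fields} is bounded and Lipschitz with constant $C\beta_k/(\sigma_0\sqrt{\ell^d\mu})$. We take this constant to be zero if $\beta_k=0$. By \eqref{eq:span}, its square is at most a multiple of $\beta_k$, which is summable. So Assumption~\ref{A1} holds. Every admissible drift satisfies
\[
\|Du_t\|_\infty\le\|DG\|_\infty+C\sum_k|k|\beta_k=:C_b,
\]
and $C_b$ depends neither on $\ell$ nor on $\sigma_0$.

For small $\ell$, the matrix $q(\ell k)$ is positive definite when $|k|\le1$. Suppose that $x\ne y$ and that $v\cdot\xi(x)+v'\cdot\xi(y)=0$ for all the fields $\xi$. The constant fields give $v'=-v$, and the fields with $|k|=1$ then give $v=0$. So the two-point motion is elliptic on $\mathcal O$, and Assumption~\ref{A2} holds.

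\textit{Step 2.} The matrix $J_t=D\varphi_t(x)$ solves $\dd J_t=Du_t(\varphi_t(x))J_t\,\dd t+\dd M_t\,J_t$, where $\dd M_t=\sum_kD\xi_k(\varphi_t(x))\dd W_t^k$. The brackets of $M$ are deterministic:
\[
\dd\langle M^{ia},M^{jb}\rangle_t=\sigma_0^2\ell^d\sum_{k\in\Z^d}q_{ij}(\ell k)k_ak_b\,\dd t .
\]
So $M$ is a matrix Brownian motion, whatever $u$, $x$ and $\sigma$ are. Measure time in units of $\ell^2/\sigma_0^2$. The drift coefficient is then bounded by $C_b\ell^2/\sigma_0^2\le C_bc_0^2$. The covariance of $M$ becomes a Riemann sum for
\[
\mathcal C_{ia,jb}=\int q_{ij}(\zeta)\zeta_a\zeta_b\,\dd\zeta=c_1\delta_{ij}\delta_{ab}+c_2(\delta_{ia}\delta_{jb}+\delta_{ib}\delta_{ja}),
\]
where the last form follows from isotropy. Let $\bar J$ solve $\dd\bar J=\dd\bar M\,\bar J$ with $\bar J_0=I$, where $\bar M$ has covariance $\mathcal C$. Represent $M$ and $\bar M$ by the same standard Brownian motion. As $c_0\to0$, the matrices $J$ and $J^{-1}$ at rescaled time $1$ converge to $\bar J_1$ and $\bar J_1^{-1}$ in every $L^p$, uniformly in $u,x,\sigma$. It is therefore enough to check $(\mathrm C_\gamma)$ or $(\mathrm E_\gamma)$ for $\bar J_1$.

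\textit{Step 3.} For a unit vector $v$, the variance of $\bar M_1v$ is $c_\parallel:=c_1+2c_2>0$ along $v$, and $c_1$ in each orthogonal direction. Taking traces of $\mathcal C$ gives $\wp=(c_1+(d+1)c_2)/(dc_1+2c_2)$. By It\^o's formula, for every real $\gamma$,
\begin{equation}\label{eq:moments}
\E|\bar J_tv|^{-\gamma}=\exp\Big(\frac{c_\parallel}2\gamma(\gamma-\gamma_*)t\Big),\qquad\gamma_*=\frac{(d-1)c_1}{c_\parallel}-1=\frac{d-4\wp}{1+2\wp}.
\end{equation}

Let $0<\gamma<d$ and let $A$ be invertible. The Fourier transform of $|Az|^{-\gamma}$ is $|\det A|^{-1}|A^{-\top}\zeta|^{\gamma-d}$, up to a factor independent of $A$. Testing against a Gaussian in polar coordinates, and normalizing with $A=I$, we find
\begin{equation}\label{eq:dual}
\int_{\mathbb S^{d-1}}|Av|^{-\gamma}\dd v=|\det A|^{-1}\int_{\mathbb S^{d-1}}|A^{-\top}v|^{\gamma-d}\dd v .
\end{equation}
The law of $\bar J_t$ is invariant under orthogonal conjugation. So neither expectation in $(\mathrm E_\gamma)$ depends on $v$, and by \eqref{eq:dual} both are given by \eqref{eq:moments}.

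Thus $(\mathrm C_\gamma)$ holds for small $\gamma$ if $\gamma_*<0$, and $(\mathrm E_\gamma)$ holds if $0<\gamma<\gamma_*$. The conditions $\gamma_*<0$, $\gamma_*>0$ and $\gamma_*>2$ are the three conditions on $\wp$ in the statement.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
Choose a positive, continuous, nonincreasing function $\psi$ that decays faster than any power and satisfies $\psi(|k|)\ge\beta_k$. Set
\[
q(\zeta)=\psi(|\zeta|)\big(|\zeta|^2I-\zeta\zeta^\top+aI\big).
\]
Then \eqref{eq:span} holds for all $\ell\le1$, and $\wp\to0$ as $a\to0$. Fix $a>0$ so that $\wp<(d-2)/8$ if $d\ge3$, and $\wp<1/2$ if $d=2$. With $\ell=c_0\sigma_0$,
\[
\sum_k\|\xi_k\|_{C^\alpha}^2\le C\sigma_0^2\ell^{-2\alpha}\le C\sigma_0^{2-2\alpha},
\]
which is at most $\eps$ for small $\sigma_0$. Theorem~\ref{th:iso} applies. If finitely many $\beta_k$ are nonzero, we may instead take $\psi$ compactly supported, with $\psi(0)>0$.
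\end{proof}

\appendix
\section{The two remaining examples}

\subsection{Proof of Proposition~\ref{prop:add}}
Assumption~\ref{A1} is clear. We take $G=G_0+G_1+\alpha U(\lambda\,\cdot)$. The field $G_1$ is small, $\alpha$ is large, and the integer $\lambda$ is chosen last. The $H^{-1}$ norm of the last term is $O(\alpha/\lambda)$.

\textit{Step 1: Assumption~\ref{A2}.} Choose $d$ bases $\mathcal B_1,\dots,\mathcal B_d$ of the lattice $\Z^d$. We require their $d^2$ vectors to be distinct up to sign, and not to be frequencies of $G_0$. Let $G_1$ be a small positive multiple of $\sum_i\sum_{k\in\mathcal B_i}e_i\sin(k\cdot x)$. For large $\lambda$, these frequencies do not occur in $U(\lambda\,\cdot)$.

In the coordinates $y$ and $z=x-y$, the noise acts on $y$ only, and
\[
\dot z=Q(y,z):=G(y+z)-G(y).
\]
If $z\ne0$, each $\mathcal B_i$ contains a vector $k$ with $e^{\mathrm ik\cdot z}\ne1$. So for every $v\ne0$, the trigonometric polynomial $v\cdot Q(\cdot,z)$ is nonconstant and has mean zero.

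It follows that the derivatives of $Q$ in $y$ of positive order span $\R^d$ at each point of $\mathcal O$. This is the parabolic H\"ormander condition, which gives the strong Feller property. It also follows that the convex hull of $Q(\T^d,z)$ contains a ball around $0$, locally uniformly in $z\ne0$. By steering $y$ along rapidly oscillating paths, we can make $z$ follow approximately any sufficiently slow path in the connected set $\T^d\setminus\{0\}$. The support theorem then gives the rest of Assumption~\ref{A2}.

\textit{Step 2: choice of $U$.} Let $F(J)$ be either of the two functions in $(\mathrm E_1)$, and set $\partial_AF(J)=DF(J)[AJ]$. By homogeneity, iterated derivatives of this kind are bounded by a multiple of $F$.

Let $A=ae^\top$, where $(a,e)$ is a uniformly distributed orthonormal pair. Since $A^2=0$, the average of $\partial_A^2$ is the generator of a process $\bar J$ as in Section~\ref{sec:iso}, with $\wp=0$ and $\gamma_*=d>1$. By \eqref{eq:moments} and \eqref{eq:dual}, the average of $\partial_A^2F$ equals $-cF$. We approximate this average by a finite sum with rational directions $e$, and rescale. This gives nonzero $k_j\in\Z^d$, distinct up to sign, and vectors $a_j\perp k_j$, such that
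\[
\mathcal GF:=\sum_j\partial_{A_j}^2F\le-F,\qquad A_j=a_jk_j^\top/|k_j| .
\]
We set $U(y)=\sum_ja_j\sin(k_j\cdot y)$, which is divergence free.

\textit{Step 3: condition $(\mathrm E_1)$.} Let $\varsigma^2=\sigma_0^2+\sigma^2$. It\^o's formula for the pair $(y_t,J_t)=(\lambda\varphi_t(x),D\varphi_t(x))$ involves the operator
\[
\mathcal L_t=\tfrac12\lambda^2\varsigma^2\Delta_y+\lambda\alpha\mathcal H+\lambda w_t\cdot\nabla_y+\partial_{Z_t},\qquad\mathcal H=U(y)\cdot\nabla_y+\partial_{DU(y)} .
\]
Here $w_t$ and $Z_t$ are adapted, and bounded independently of $\alpha$ and $\lambda$. The function
\[
F_1=2\sum_j|k_j|^{-1}\cos(k_j\cdot y)\,\partial_{A_j}F
\]
satisfies $\frac12\Delta_yF_1=-\mathcal HF$, and the mean of $\mathcal HF_1$ in $y$ is $\mathcal GF$. Let $F_2$ be the trigonometric polynomial in $y$, of mean zero, that solves $\frac12\Delta_yF_2=\mathcal GF-\mathcal HF_1$. Set $\delta=\alpha/(\lambda\varsigma^2)$ and $\tilde F=F+\delta F_1+\delta^2F_2$. For $\delta\le1$,
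\[
\mathcal L_t\tilde F\le\Big(-\frac{\alpha^2}{\varsigma^2}(1-C\delta)+\frac{C\alpha}{\varsigma^2}+C\Big)F .
\]
Take $\alpha$ large and then $\lambda$ large. Then $F/2\le\tilde F\le2F$ and $\mathcal L_t\tilde F\le-\tilde F$, for all $\sigma\le\bar\sigma$. Therefore $\E F(J_t)\le4e^{-t}$, which proves $(\mathrm E_1)$. \qed

\subsection{Proof of Proposition~\ref{prop:counter}}
Suppose that $\sum_k\|\xi_k'\|_\infty^2\le\eps$, and let $a\in\{1/2,3/5\}$. Start from a smooth density that puts masses $a$ and $1-a$ on two short arcs, near $0$ and near $\pi$. Let $l_t$ be the total length of the images of these arcs under the flow. Let $z_t\in(0,2\pi)$ be the difference of their left endpoints. Put $y_t=\sin(z_t/2)$, $\mathsf c_t=\cos z_t$ and $F_t=l_t/y_t^2$. We take the arcs so short that $F_0\le\eps^2$.

As long as $F_t\le\eps$, we have $l_t\le\eps y_t$. The drift of $z_t$ is $K(z_t)+O(l_t)$. The brackets of $z_t$ and $l_t$ grow at rates $O(\eps y_t^2)$ and $O(\eps l_t^2)$. By It\^o's formula, the drift of $\log y_t$ is
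\begin{equation}\label{eq:logy}
\tfrac12\cot(z_t/2)K(z_t)+O(\eps)=\tfrac14(1+\mathsf c_t)(2-\mathsf c_t)+O(\eps).
\end{equation}
On the first arc, $\partial_xb=aK'(0)+(1-a)K'(z_t)+O(l_t)$. On the second arc, $a$ and $1-a$ are exchanged. Since $K'(z_t)=\frac12+\mathsf c_t-\mathsf c_t^2$, the drift of $l_t$ is at most
\[
l_t\big(\tfrac12(1+\mathsf c_t-\mathsf c_t^2)+2|a-\tfrac12|+C\eps\big).
\]
In the drift of $F_t$ the terms containing $\mathsf c_t$ cancel. This drift is at most $(-\frac12+\frac15+C\eps)F_t\le-F_t/4$, for small $\eps$. So $e^{t/4}F_t$, stopped when $F_t$ reaches $\eps$, is a supermartingale. With probability at least $1-\eps$, the level $\eps$ is never reached and $l_t\to0$.

We work on this event. We have $\log y_t\le0$, and the martingale part of $\log y_t$ is $o(t)$. So \eqref{eq:logy} gives $\limsup_{t\to\infty}t^{-1}\int_0^t(1+\mathsf c_\tau)\dd\tau\le C\eps$. The continuous function $\Theta(m)=|\hat m_1|^2$ satisfies
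\[
\Theta(m_t)=(2a-1)^2+2a(1-a)(1+\mathsf c_t)+O(l_t).
\]
Hence the time averages of $\E\Theta(m_t)$ are eventually within $C\eps$ of $(2a-1)^2$. This number is $0$ for $a=1/2$ and $1/25$ for $a=3/5$. For small $\eps$, the two laws cannot have a common limit. \qed

\end{document}
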